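\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\rc}{rc}

\title[Lower bounds and regularity]{Lower bounds in the Cuntz semigroup and regularity of nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

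\begin{document}

\begin{abstract}
We show that a simple separable nuclear non-elementary $C^*$-algebra is $\Z$-stable as soon as, for each non-zero Cuntz class $e$, the classes $y$ with $e\le 2y$ have a common non-zero lower bound. This replaces strict comparison in the Toms--Winter theorem by a qualitative condition. Any one implication of the form $nx\le(m+1)y\Rightarrow x\le my$ in the Cuntz semigroup also forces $\Z$-stability.

A version of the lower bound condition characterises $\Z$-stability for all separable nuclear $C^*$-algebras. The main tool is a cancellation theorem which needs neither nuclearity nor an assumption on the stable rank. It also gives a formula for the radius of comparison of a simple unital $C^*$-algebra.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Toms--Winter theorem}
The simple nuclear $C^*$-algebras accessible to classification absorb the Jiang--Su algebra $\Z$. Toms and Winter conjectured that this can be read off from the order on the Cuntz semigroup $\Cu(A)$. After a long line of partial results, notably those of Winter (\cite{Winter}) and Matui--Sato (\cite{MS}), the conjecture is now a theorem. Evington, Hua, Schafhauser, Seth, Tikuisis and White obtain it from their $\Z$-stability theorem for pure algebras and Thiel's work on ranks (\cite{Thiel}). Another proof of the last implication is given in \cite{OAI}.

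\begin{theorem*}[{The structure theorem; \cite[Theorem A]{EHSSTW}}]
For a simple separable nuclear non-elementary $C^*$-algebra $A$, finite nuclear dimension, $\Z$-stability and almost unperforation of $\Cu(A)$ are equivalent.
\end{theorem*}

Almost unperforation, also called strict comparison, asks that $(k+1)x\le ky$ imply $x\le y$ for every $k$. Thus $y$ must dominate \emph{every} class of smaller rank. We show that much less is needed. Suppose that $2y$ dominates a given non-zero class. It is enough to know that $y$ then dominates \emph{some} non-zero class, however small, which does not depend on $y$.

\begin{maintheorem}\label{thm:A}
Let $A$ be a simple separable nuclear non-elementary $C^*$-algebra. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is $\Z$-stable (equivalently, $A$ has finite nuclear dimension);
\item for every non-zero $e\in\Cu(A)$, the set $\{y\in\Cu(A):e\le2y\}$ has a non-zero lower bound;
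\item there is $m\ge1$ such that, for every non-zero $e\in\Cu(A)$, the set $\{my: y\in\Cu(A),\ e\le(m+1)y\}$ has a non-zero lower bound;
\item there are $m,n\ge1$ such that $nx\le(m+1)y$ implies $x\le my$, for all $x,y\in\Cu(A)$.
\end{enumerate}
\end{maintheorem}

In particular, the single instance $3x\le2y\Rightarrow x\le y$ of almost unperforation gives $\Z$-stability, and $3$ may be replaced by any larger integer. Read the other way, an algebra as above which is not $\Z$-stable violates every one of the implications in (iv). For unital algebras the criterion has a short formulation in the norm ultrapower $A_\omega$.

\begin{maincorollary}\label{cor:B}
A unital simple separable nuclear non-elementary $C^*$-algebra $A$ is $\Z$-stable if and only if every full positive element of $A_\omega$ Cuntz dominates a non-zero positive element of $A$.
\end{maincorollary}

\subsection*{Algebras with ideals}
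Without simplicity, we ask the lower bound to generate almost all of the ideal generated by $e$. Write $\infty w=\sup_n nw$.

\begin{definition*}
Let $m\ge1$. A $C^*$-algebra $A$ has \emph{property $(L_m)$} if for all $e'\ll e$ in $\Cu(A)$ there is $w\in\Cu(A)$ with $e'\le\infty w$ such that
\[
e\le(m+1)y\ \Longrightarrow\ w\le my,\qquad y\in\Cu(A).
\]
\end{definition*}

For simple algebras, conditions (ii) and (iii) of Theorem~\ref{thm:A} are $(L_1)$, and $(L_m)$ for some $m$, respectively. Recall from \cite[Theorem 3.6]{TV} that $A$ has the \emph{global Glimm property} if and only if, for all $e'\ll e$ and $r\ge1$, there is $w$ with $rw\le e$ and $e'\le\infty w$. Every simple non-elementary $C^*$-algebra has this property.

\begin{maintheorem}\label{thm:C}
Let $A$ be a $C^*$-algebra with the global Glimm property. Then $\Cu(A)$ is almost unperforated if and only if $A$ has $(L_1)$. Consequently, a separable nuclear $C^*$-algebra is $\Z$-stable if and only if it has the global Glimm property and $(L_1)$.
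\end{maintheorem}

The second sentence follows from the first by \cite{Thiel} and the non-simple absorption theorem of \cite{OAI}. We prove $(L_m)\Rightarrow(L_1)$ only for simple exact algebras, and do not know whether $(L_m)$ suffices in Theorem~\ref{thm:C}.

\subsection*{The radius of comparison}
Lower bounds also measure how far an algebra is from being regular. For unital $A$, let $\wh y$ be the rank function of $y\in\Cu(A)$ on the normalised $2$-quasitraces. Toms' radius of comparison $\rc(A)$ (\cite{Toms06}) is the infimum of those $r>0$ for which the pointwise inequality $\wh x+r<\wh y$ implies $x\le y$, for classes $x,y$ of positive matrices over $A$.

\begin{maintheorem}\label{thm:D}
Let $A$ be a unital simple stably finite non-elementary $C^*$-algebra. Then, with $\inf\emptyset=\infty$,
\[
\rc(A)=\inf\big\{t>0:\ \{y\in\Cu(A):\wh y\ge t\}\text{ has a non-zero lower bound}\big\}.
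\]
\end{maintheorem}

There are unital simple AH algebras with $0<\rc(A)<1/2$ (\cite{Toms09}). They are not $\Z$-stable, yet $\{y:[1_A]\le2y\}$ has a non-zero lower bound. So it is not enough to test Theorem~\ref{thm:A}(ii) on a single class $e$.

\subsection*{Earlier weakenings of comparison}
Winter's $m$-comparison (\cite{Winter}), Kirchberg and R\o rdam's local weak comparison (\cite{KR}), and the comparison amplitude and controlled comparison of \cite{APRT,APTV} all weaken strict comparison. The closest precursors of our results are the theorems of \cite{APRT,APTV}, which recover pureness from a weak comparison property together with a divisibility property.

Those comparison hypotheses turn an inequality between ranks into an inequality in $\Cu(A)$, with a controlled loss. An inequality between ranks may only be witnessed in very large matrix amplifications. Property $(L_m)$ concerns just one amplification and puts no control on the loss.

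Our cancellation argument follows the pattern of stable range cancellation for projective modules (\cite{Bass}). Its conclusion is an approximate form of the weak cancellation proved by R\o rdam and Winter under stable rank one (\cite{RW}). The sums of spectral cut-downs used throughout come from work on the rank problem (\cite{BPT,Thiel,OAI}), and Lemma~\ref{lem:slice} uses the trace transfer and rounding idea of \cite{Thiel,OAI}.

\section{Discussion of methods}

\subsection{Why a lower bound improves itself}
For this outline only, pretend that $\Cu(A)$ is the positive cone of an ordered group. Let $w$ be a lower bound for $\{y:e\le2y\}$, and suppose that $2kw+e\le2y$. If we have written $y=jw+c$ with $j<k$, then $e\le2c$, so $c$ contains another copy of $w$. Hence $kw\le y$. We have divided an inequality by two with an error that does not depend on $k$, so the size of $w$ is irrelevant. A general class $x$ is handled by taking its complement in a multiple of $w$. When the division is repeated, the errors form a geometric series.

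Two things are missing in an actual Cuntz semigroup. Complements are only approximate, and we deal with this by replacing $k[b]$ with the \emph{staircase} $\sum_{j\ge1}[(b-j/k)_+]$. A staircase differs from a class way below it by just one copy of $[b]$. More seriously, there is no cancellation. In Section~\ref{sec:cancel} we show that the lower bound itself allows staircases to be cancelled, with an error independent of their length. Section~\ref{sec:au} then carries out the argument above.

\subsection{Higher multiplicity}
Under $(L_m)$, each removal from $y$ wastes a factor of $m$, and the preceding argument breaks down. In Section~\ref{sec:mult} we measure instead the longest staircase below $m^jy$, for all $j$ at once. After normalisation, the growth over $m^2+1$ consecutive scales is at most $m^2$ times the growth over the first of them, up to a summable error. Summing over $j$ shows that classes of large rank are uniformly full. A general position argument then finds $mv\le y$ with $v$ of controlled rank, which gives $(L_1)$. Nuclearity is used only in Section~\ref{sec:structure}.

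\section{Preliminaries}

\subsection{The Cuntz semigroup}
Throughout, $B=A\otimes\K$, and a \emph{class} is an element of $\Cu(A)$. We refer to \cite{CEI,APT} for the basic theory. In particular, every class is the supremum of a $\ll$-increasing sequence, and addition respects $\ll$ and suprema. For $a\in B_+$ put $\her(a)=\overline{aBa}$. Let $f_\eps(t)=\min\{t/\eps,1\}$, so that $f_\eps(a)\sim a$ and $f_\eps(a)$ acts as a unit on $(a-\eps)_+$. We use the following facts.
\begin{enumerate}[(P1)]
\item If $x_i'\ll x_i$ and $\sum_{i=1}^kx_i\le[a]$, then there are pairwise orthogonal $a_i\in\her(a)_+$ with $x_i'\ll[a_i]\le x_i$. If $x'\ll x$ and $kx\le[a]$, then there are $d\in B_+$ and $t_1,\dots,t_k\in B$ with $t_i^*t_j=\delta_{ij}d$, $t_it_i^*\in\her(a)$ and $x'\ll[d]\le x$.
\item If $x'\ll x$, $u'\ll u$ and $x+u\le y$, then there is $c$ with $x'+c\le y\le x+c$ and $u'\le c$. We often take $u=0$.
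\item If $x'\ll x\le\sum_{i=1}^ky_i$, then there are $u_i\le x,y_i$ with $x'\ll\sum_iu_i$.
\item If $x'\ll x\le my$, then there is $u$ with $u\le y$, $u\le mx$ and $x'\ll mu$.
\item If $(k+1)x\le ky$, then $nx\le ny$ for all $n\ge k^2$.
\end{enumerate}
Here (P1) is R\o rdam's lemma (\cite[Proposition 2.4]{Ror92}). Facts (P2) and (P3) are the axioms (O5) and (O6), which hold in every $\Cu(A)$; see \cite[Chapter 4]{APT} and \cite{Robert}. For (P4), write $x=[a]$ and $y=[b]$, and choose $\eps>0$ with $x'\ll[(a-\eps)_+]$. R\o rdam's lemma gives $(a-\eps)_+=\sum_{i=1}^mt_i^*t_i$ with $t_it_i^*\in\her(b)$, and $u=[\sum_it_it_i^*]$ works. For (P5), note that $k\lceil n/(k+1)\rceil\le n$.

We also record an elementary observation. Let $p$ be a positive contraction in the multiplier algebra $M(B)$, let $g\in\her(a)_+$, and let $\theta<1$. Then
\begin{equation}\label{eq:compress}
gpg\le\theta g^2\quad\Longrightarrow\quad g\precsim(1-p)^{1/2}a(1-p)^{1/2}.
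\end{equation}
Indeed, $(1-\theta)g^2\le g(1-p)g\sim(1-p)^{1/2}g^2(1-p)^{1/2}$, and the last element lies in $\her((1-p)^{1/2}a(1-p)^{1/2})$.

\subsection{Staircases}
Given $w=[b]$ with a fixed representative $b\in B_+$, write $w_t=[(b-t)_+]$ for $t\ge0$. Then $w_t\ll w_s$ when $s<t$. For $\alpha>0$ define
\[
X(\alpha)=\sum_{j\ge1}w_{j/\alpha},\qquad X'(\alpha)=\sum_{j\ge2}w_{j/\alpha},
\]
and put $X(0)=X'(0)=0$. Only finitely many terms are non-zero. The classes $X(\alpha)$ increase to $\infty w$. Shifting the index gives
\begin{equation}\label{eq:thin}
X'(\alpha)\ll X(\alpha)\le X'(\alpha)+w,\qquad X(\alpha)\ll X(\alpha)+w.
\end{equation}
Two sums of the form $\sum_iw_{t_i}$ can be compared term by term, after sorting, whenever their counting functions $s\mapsto\#\{i:t_i<s\}$ are comparable. For $\alpha,s>0$ the counting function of $X(\alpha)$ is $\lceil\alpha s\rceil-1$. Therefore
\begin{equation}\label{eq:add}
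X(\alpha)+X(\beta)\le X(\alpha+\beta)\le X(\alpha)+X(\beta)+w.
\end{equation}

\subsection{Simple algebras and ranks}\label{ss:simple}
Let $A$ be simple and non-elementary. Then $\infty w$ is the largest class $\infty$ whenever $w\ne0$. Finitely many non-zero classes always have a common non-zero lower bound. By the global Glimm property, every non-zero class dominates $rw$ for some $w\ne0$, for any given $r$.

Fix a non-zero $e_0\ll\infty$, and let $\Delta$ be the set of functionals on $\Cu(A)$ taking the value $1$ at $e_0$. Write $\wh x(\lambda)=\lambda(x)$ for $\lambda\in\Delta$. Then $\wh x$ is bounded if $x\ll\infty$, and bounded away from zero if $x\ne0$. Apart from the positive multiples of elements of $\Delta$, the only functionals are zero and the one which is infinite on all non-zero classes. So \cite[Proposition 2.2.6]{Robert} gives the following, also when $\Delta$ is empty.
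\begin{enumerate}[(P1),start=6]
\item If $x'\ll x$, $y\ne0$ and $2\wh x\le\wh y$, then $(k+1)x'\le ky$ for some $k\ge1$.
\end{enumerate}
Functionals are the dimension functions of lower semicontinuous $2$-quasitraces, and these are traces when $A$ is exact (\cite{ERS,Haagerup}).

\subsection{Iterating the lower bound property}

\begin{lemma}\label{lem:iterate}
Suppose that $A$ has the global Glimm property and $(L_m)$. For all $e'\ll e$ and $M,r\ge1$ there are $w\ll w^+$ with $e'\le\infty w$ such that $rw^+\le m^2y$ whenever $e\le My$.
\end{lemma}

\begin{proof}
If $e'\ll e''\le\infty x$, then $e'\le\infty x'$ for some $x'\ll x$. So, by first interpolating $e'\ll e''\ll e$, we may always assume that a class $x$ produced from $e'\ll e$ comes with $x'\ll x$ satisfying $e'\le\infty x'$. This allows the hypotheses to be applied in succession.

We show by induction on $M$ that there is $x$ with $e'\le\infty x$ such that $x\le m^2y$ whenever $e\le My$. For $M\le m^2$ take $x=e$. If $M>m^2$, then $q=\lceil M/(m+1)\rceil$ satisfies $mq<M$. Property $(L_m)$ gives $x_1'\ll x_1$ with $e'\le\infty x_1'$ such that $x_1\le mqy$ whenever $e\le My$. Apply the inductive hypothesis to $x_1'\ll x_1$ and $mq$. Finally, use the global Glimm property to find $w\ll w^+$ with $rw^+\le x$ and $e'\le\infty w$.
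\end{proof}

\section{Cancelling staircases}\label{sec:cancel}

In this section $A$ is an arbitrary $C^*$-algebra. We begin by finding approximate kernels of prescribed multiplicity.

\begin{lemma}\label{lem:kernel}
Let $a\in B_+$, let $p\in M(B)$ be a positive contraction, and suppose that $x'\ll x$ and $kx\le[a]$. Then there are a class $c\le x$ and $h\in\her(a)_+$ such that
\[
[h]=kc,\qquad hph\le\tfrac13h^2,\qquad x'\ll c+k[p^{1/2}ap^{1/2}].
\]
\end{lemma}

\begin{proof}
Take $d,t_1,\dots,t_k$ from (P1), and put
\[
d_0=\Big(d-3k\sum_it_i^*pt_i\Big)_+,\qquad c=[d_0],\qquad r_i=t_id_0,\qquad h=\sum_ir_ir_i^*.
\]
We have $d\le d_0+3k\sum_it_i^*pt_i$ and $t_i^*pt_i\sim p^{1/2}t_it_i^*p^{1/2}\precsim p^{1/2}ap^{1/2}$. This proves the last assertion. Next,
\[
r_i^*r_j=\delta_{ij}d_0dd_0,\qquad d_0dd_0=d_0^3+3k\sum_ir_i^*pr_i.
\]
Hence $d_0dd_0\sim d_0$, so $c\le[d]\le x$ and $[h]=kc$. We also obtain $3k\,r_i^*pr_i\le r_i^*r_i$. The inequality $(\sum_i\xi_i)^*(\sum_i\xi_i)\le k\sum_i\xi_i^*\xi_i$, with $\xi_i=p^{1/2}r_ir_i^*$, now gives
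\[
hph\le k\sum_ir_i(r_i^*pr_i)r_i^*\le\tfrac13\sum_i(r_ir_i^*)^2=\tfrac13h^2.\qedhere
\]
\end{proof}

The next lemma exchanges an unwanted summand on the two sides of an inequality for another one.

\begin{lemma}\label{lem:exchange}
Suppose that $u+z\le v+z'$, where $z'\ll z$, and that $e\ll e^+$ and $me^+\le u$. Let $s$ be a class such that, for all $c\in\Cu(A)$,
\[
e\le c+mz'\quad\Longrightarrow\quad z\le mc+s.
\]
Then $u+s\le v+s$.
\end{lemma}

\begin{proof}
Choose $e\ll e_1\ll e^+$ and $z'\ll z_1\ll z$. It suffices to prove $u'+s\le v+s$ whenever $me_1\le u'\ll u$. As $B$ is stable, there are pairwise orthogonal representatives $b_v,b_s,d$ of $v,s,z'$ and a projection $p\in M(B)$ with $pd=d$ and $pb=0$, where $b=b_v+b_s$. By (P1), there are orthogonal $a,a_1\in\her(b_v+d)_+$ with $u'\le[a]$ and $z_1\le[a_1]$.

Since $pap\in\her(d)$, Lemma~\ref{lem:kernel} gives $c$ and $h\in\her(a)_+$ with $[h]=mc$, $hph\le\frac13h^2$ and $e\le c+mz'$. Put $h_0=h+b_s$. Then $z\le[h_0]$ by hypothesis, and $h_0ph_0\le\frac13h_0^2$. Choose $h_1\in\her(h_0)_+$ with $z'\ll[h_1]\le z_1$, and $\eps>0$ such that $h_2=(h_1-\eps)_+$ satisfies $z'\ll[h_2]$. With $f=f_\eps(h_1)$, define
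\[
g=(1-f)^{1/2}(a+b_s)(1-f)^{1/2}+a_1\in\her(b+d).
\]
The two summands are orthogonal to each other and to $h_2$. Moreover, $a+b_s$ is Cuntz below the direct sum of the first summand and $f$, and $[f]\le z_1\le[a_1]$. So $u'+s\le[g]$, and it remains to prove that $g\precsim b$.

Put $h_3=(1-p)h_2^2(1-p)\in\her(b)$. Represent $B$ faithfully and non-degenerately on a Hilbert space $H$. For $\zeta\in h_2H\subseteq\overline{h_0H}$ we have $\|p\zeta\|^2\le\frac13\|\zeta\|^2$. In particular $h_2(1-p)h_2\ge\frac23h_2^2$, so $h_3\sim h_2$. Hence $d\precsim(h_3-\eta)_+$ for some $\eta>0$. Any $\xi\in gH$ is orthogonal to $\zeta$, and so
\[
|\langle\xi,(1-p)\zeta\rangle|^2=|\langle\xi,p\zeta\rangle|^2\le\tfrac12\|\xi\|^2\|(1-p)\zeta\|^2.
\]
The contraction $f'=f_\eta(h_3)$ is supported on $\overline{(1-p)h_2H}$. It follows that $gf'g\le\frac12g^2$. By \eqref{eq:compress},
\[
g\precsim(1-f')^{1/2}b(1-f')^{1/2}+d.
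\]
The first summand on the right lies in $\her(b)$ and is orthogonal to $(h_3-\eta)_+\in\her(b)$. As $d\precsim(h_3-\eta)_+$, we conclude that $g\precsim b$.
\end{proof}

We use this to trade $m+1$ steps of a staircase for $m$ steps. The new steps are placed so that the trade can be repeated.

\begin{proposition}\label{prop:cancel}
Let $m\ge1$, $e\ll e^+$ and $w=[b]$. Suppose that, for all classes $c$ and all $x\le w$,
\begin{equation}\label{eq:star}
e\le c+m(m+1)x\quad\Longrightarrow\quad(m+1)w\le m(c+x).
\end{equation}
Let $0\le s_i<t_i$ for $i=1,\dots,k$. If $me^+\le u$ and
\[
u+\sum_{i=1}^kw_{s_i}\le v+\sum_{i=1}^kw_{t_i},
\]
then $u\le v+(m+1)w$.
\end{proposition}

\begin{proof}
We use induction on $k$. The case $k\le m+1$ is clear, so let $k\ge m+2$. Relabel so that $s_1$ is minimal. Increasing $s_2,\dots,s_k$ slightly preserves the hypotheses, so we may choose
\[
s_1<r_1<\dots<r_m<\min\{t_1,s_2,\dots,s_k\}.
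\]
Put $z=\sum_{i=2}^{m+2}w_{s_i}$, $z'=\sum_{i=2}^{m+2}w_{t_i}$ and $s=\sum_{j=1}^mw_{r_j}$. Then $z'\ll z$. If $e\le c+mz'$, then $e\le c+m(m+1)w_{r_m}$, and \eqref{eq:star} gives
\[
z\le(m+1)w\le mc+mw_{r_m}\le mc+s.
\]
Apply Lemma~\ref{lem:exchange}, with the remaining terms absorbed into $u$ and $v$, to replace both $z$ and $z'$ by $s$. The resulting inequality has the original form, with the $k-1$ pairs
\[
(s_1,r_1),\ (r_1,r_2),\ \dots,\ (r_m,t_1)\quad\text{and}\quad(s_i,t_i),\ i>m+2.\qedhere
\]
\end{proof}

Note that \eqref{eq:star} holds if $(m+1)w\le my$ whenever $e\le m(m+1)y$.

\section{Almost unperforation and the radius of comparison}\label{sec:au}

\subsection{Dividing an inequality by two}

\begin{proposition}\label{prop:halve}
Suppose that $A$ has the global Glimm property and $(L_1)$. If $2x\le2y$ and $x\le\infty s$, then $x\le y+4s$.
\end{proposition}

\begin{proof}
Let $x'\ll x_1\ll x_2\ll x$, and choose $e'\ll e\ll s$ with $x_2\le\infty e'$. By Lemma~\ref{lem:iterate}, there are $w\ll w^+$ with $e'\le\infty w$ such that, for all classes $d$,
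\begin{equation}\label{eq:lb}
e\le4d\quad\Longrightarrow\quad2w^+\le d.
\end{equation}
In particular $2w\le s$, and Proposition~\ref{prop:cancel} is available with $m=1$ and $e^+=s$.

Choose $\alpha>0$ with $x_1\le X(\alpha)$. Put $z_j=w_{j/\alpha}$ for $j\ge0$, and choose $k$ with $X(\alpha)=z_1+\dots+z_k$. By (P2) there is $c$ with $x'+c\le X(\alpha)\le x_1+c$. Put $P=y+c+s$. Since $2x_1\le2y$,
\begin{equation}\label{eq:pool}
s+2(z_0+\dots+z_k)\le2s+2X(\alpha)\le2P.
\end{equation}

We construct classes $c_0,\dots,c_k$ such that
\[
w\le c_j,\qquad\sum_{i=1}^jz_{i+1}+c_j\le P\le\sum_{i=1}^jz_i+c_j.
\]
Start with $c_0=P$. Given $c_j$ with $j<k$, \eqref{eq:pool} gives
\[
s+2\sum_{i=1}^jz_{i-1}\le2c_j+2\sum_{i=1}^jz_i.
\]
By Proposition~\ref{prop:cancel}, $e\le s\le2c_j+2w\le4c_j$. Thus $z_{j+1}+w^+\le c_j$ by \eqref{eq:lb}. Now (P2) provides $c_{j+1}\ge w$ with $z_{j+2}+c_{j+1}\le c_j\le z_{j+1}+c_{j+1}$, which completes the construction.

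The case $j=k$ shows that $\sum_{i=1}^kz_{i-1}\le P+2w\le y+c+2s$. Adding $x'+s$ gives
\[
(x'+s)+\sum_{i=1}^kz_{i-1}\le(y+3s)+\sum_{i=1}^kz_i.
\]
A last application of Proposition~\ref{prop:cancel} yields $x'\le y+3s+2w\le y+4s$. As $x'\ll x$ was arbitrary, we are done.
\end{proof}

\begin{theorem}\label{thm:au}
Let $A$ have the global Glimm property. Then $A$ has $(L_1)$ if and only if $\Cu(A)$ is almost unperforated.
\end{theorem}

\begin{proof}
If $\Cu(A)$ is almost unperforated and $e'\ll e$, then any $w$ with $3w\le e$ and $e'\le\infty w$ witnesses $(L_1)$.

Conversely, assume $(L_1)$. Let $(k+1)x\le ky$ and $x'\ll x$. The global Glimm property gives $s\ll s_1\ll s_2$ with $x'\le\infty s$ and $8(k+2)s_2\le y$. Apply (P2) to $8s_1+8(k+1)s_2\le y$ to obtain $y_0$ with
\[
8s+y_0\le y\le8s_1+y_0,\qquad8(k+1)s_1\le y_0.
\]
Then $(k+1)y\le(k+2)y_0$, so $(k+1)^2x'\le k(k+2)y_0$. By (P5),
\begin{equation}\label{eq:dyadic}
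2^jx'\le2^jy_0+8s
\end{equation}
for large $j$. If \eqref{eq:dyadic} holds for some $j\ge1$, then Proposition~\ref{prop:halve}, applied to $2^{j-1}x'$ and $2^{j-1}y_0+4s$, shows that it holds for $j-1$. Hence $x'\le y_0+8s\le y$, and so $x\le y$.
\end{proof}

\subsection{The radius of comparison}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $e_0=[1_A]$ in Section~\ref{ss:simple}. Then $\Delta$ is compact and ranks are lower semicontinuous. So if $\wh y\ge t>t'$, there is $y'\ll y$ with $\wh{y'}>t'$. In particular, if $\rc(A)<r<t$, then any non-zero $w\ll\infty$ with $\wh w\le(t-r)/2$ lies below every $y$ with $\wh y\ge t$.

Conversely, suppose that $\{y:\wh y\ge t\}$ has a non-zero lower bound, and let $\eps>0$. We show that $\wh x+t+7\eps\le\wh y$ implies $x\le y$, which gives $\rc(A)\le t$. Choose non-zero $w\ll w^+$ with $\wh{w^+}\le\eps$ such that $2w^+\le d$ whenever $\wh d\ge t$. Let $x'\ll x_1\ll x$, and choose $\alpha$ with $x_1\le X(\alpha)$. Write $Z=X(\alpha)$ and $Z'=X'(\alpha)$. By (P2) there are $c$ and $y_0$ with
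\[
x'+c\le Z\le x_1+c,\qquad2w+y_0\le y\le2w^++y_0.
\]
The rank of $y_0+c$ is at least $\wh Z+t+5\eps$. Using (P2), remove from $y_0+c$ the terms of $Z$, one at a time, and then two copies of $w^+$. Each removal is possible, since every remainder has rank at least $t+3\eps$ and so dominates $w^+$. We obtain $c_1$ with
\[
Z'+2w+c_1\le y_0+c\le Z+2w^++c_1.
\]
By \eqref{eq:thin}, $(x'+c_1)+(Z+w)\le y_0+Z$. As $\wh{c_1}\ge t+3\eps$, there is $e\ll c_1$ with $\wh e\ge t+2\eps$. If $e\le d+2w$, then $\wh d\ge t$, so $2w\le d$. Thus \eqref{eq:star} holds with $m=1$. Proposition~\ref{prop:cancel}, with $e^+=c_1$, gives $x'\le y_0+2w\le y$.
\end{proof}

\section{Removing the multiplicity}\label{sec:mult}

This section proves the following.

\begin{theorem}\label{thm:mult}
A simple exact non-elementary $C^*$-algebra which has $(L_m)$ for some $m$ has $(L_1)$.
\end{theorem}

Fix such an algebra $A$, and let $e_0$ and $\Delta$ be as in Section~\ref{ss:simple}. By Lemma~\ref{lem:iterate}, after replacing $m$ by $m^2+1$, we have $m\ge2$ and the following property:
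\begin{equation}\label{eq:Lm}
\parbox{0.8\linewidth}{for all $e\ne0$ and $M,r\ge1$ there is $w\ne0$ such that $rw\le my$ whenever $e\le My$.}
\end{equation}
Here $w$ may be replaced by any smaller non-zero class.

\subsection{Cancellation and extraction}

\begin{lemma}\label{lem:small}
If $u+z\le v+z'$ with $z'\ll z$, then $u\le v+s$ for every $s\ne0$.
\end{lemma}

\begin{proof}
Choose non-zero $e\ll e^+$ with $(2m+2)e^+\le s$. By \eqref{eq:Lm} there is a non-zero $w\le e$ satisfying \eqref{eq:star}. Let $z'\ll z_1\ll z$, and choose $\alpha$ and $c$ with $z'+c\le X(\alpha)\le z_1+c$. Adding $c$ to the hypothesis gives $u+X(\alpha)\le v+X(\alpha)$, and hence
\[
(u+me^+)+(X(\alpha)+w)\le(v+me^++w)+X(\alpha).
\]
By Proposition~\ref{prop:cancel}, $u\le v+me^++(m+2)w\le v+s$.
\end{proof}

This settles the case $\Delta=\emptyset$. Indeed, let $x\ll\infty$ and $0\ne z'\ll z\ll\infty$. By (P6), $x+kz\le k(x+z)\le kz'$ for some $k\ge1$, so $x$ lies below every non-zero class. Thus $\Cu(A)=\{0,\infty\}$, and $(L_1)$ holds. From now on, assume that $\Delta\ne\emptyset$.

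\begin{lemma}\label{lem:extract}
Let $y$ be a class and let $z_j'\ll z_j$ for $j=1,\dots,k$. Suppose that $z_j\le md$ for all $j$ whenever $y\le d+m\sum_iz_i$. Then there are $q_1,\dots,q_k$ with
\[
\sum_jq_j\le y,\qquad q_j\le mz_j,\qquad z_j'\ll mq_j.
\]
\end{lemma}

\begin{proof}
Put $d_0=y$. Suppose that $\sum_{i<j}q_i+d_{j-1}\le y\le m\sum_{i<j}z_i+d_{j-1}$. Then $z_j\le md_{j-1}$, so (P4) gives $u\le d_{j-1}$ with $u\le mz_j$ and $z_j'\ll mu$. Choose $q_j\ll u$ with $z_j'\ll mq_j$. By (P2) there is $d_j$ with $q_j+d_j\le d_{j-1}\le u+d_j$, and the induction continues.
\end{proof}

\subsection{Classes of large rank are uniformly full}

\begin{proposition}\label{prop:full}
There is $R\in\mathbb N$ such that $e_0\le Ry$ whenever $\wh y\ge1$.
\end{proposition}

\begin{proof}
Put $\ell=m^2+1$ and $L=m^\ell$. Choose non-zero $w\ll w^+$ with $2w^+\le e_0$ such that, for all classes $d$,
\begin{equation}\label{eq:w}
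e_0\le(L+1)d\quad\Longrightarrow\quad w\le md.
\end{equation}
Form staircases from a representative of $w$ of norm one, and fix $\delta>0$ with $e_0\le X(\delta)$. In particular $w\le X(\delta)$. Define
\[
F(v)=\sup\{\alpha\ge0:X(\alpha)\le v+w\}.
\]
Since $\lfloor\alpha/\delta\rfloor e_0\le X(\alpha)$, we have
\begin{equation}\label{eq:Fbound}
F(v)\le\delta(\lambda(v)+2),\qquad\lambda\in\Delta.
\end{equation}

\emph{Step 1: if $X(\alpha)\le v+X(\beta)+Nw$, then $F(v)\ge\alpha-\beta-(N+1)\delta$.}
Call the right-hand side $\gamma$, and assume that $\gamma>0$. With $Z=X(\beta+N\delta)$, \eqref{eq:add} gives $X(\gamma)+(Z+w)\le X(\alpha)\le v+Z$. Since $Z\ll Z+w$, Lemma~\ref{lem:small} gives $X(\gamma)\le v+w$.

\emph{Step 2: $F(mc)\ge(F(Lc)-3\delta)/(Lm)$ for every class $c$.}
Let $\alpha>0$ satisfy $Lm\alpha+3\delta<F(Lc)$, and put $Z=X(Lm\alpha+\delta)$. If $c\le d+mX(\alpha)$, then
\[
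e_0+(Z+w)\le X(Lm\alpha+3\delta)\le Lc+w\le Ld+Z.
\]
By Lemma~\ref{lem:small}, $e_0\le Ld+s$ for all $s\ne0$. Taking $s=w$ and comparing ranks shows that $d\ne0$. Taking $s=d$ and using \eqref{eq:w} then gives $w\le md$. So Lemma~\ref{lem:extract} applies to $c$ and the pairs $w_{(j+1)/\alpha}\ll w_{j/\alpha}$, $j\ge1$. It gives $X'(\alpha)\le mc$, whence $F(mc)\ge\alpha$ by \eqref{eq:thin}.

\emph{Step 3: there is a constant $C$ such that, for all $Y\ll\infty$,}
\begin{equation}\label{eq:scales}
\frac{(F(LY)-LF(Y))_+}{Lm}\le F(mY)-mF(Y)+C.
\end{equation}
Choose $\alpha\ge0$ with $F(Y)-1\le\alpha\le F(Y)$ and $X(\alpha)\le Y+w$. By (P2) there is $c$ with $X'(\alpha)+c\le Y+w\le X(\alpha)+c$. Then $LY+w\le Lc+X(L\alpha)$, so Step 1 gives
\[
F(Lc)\ge F(LY)-LF(Y)-\delta.
\]
If $X(\beta)\le mc+w$, then \eqref{eq:thin} and \eqref{eq:add} give
\[
X(m\alpha+\beta)\le mX'(\alpha)+X(\beta)+2mw\le mY+(3m+1)w.
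\]
So, by Step 1 again,
\[
F(mY)\ge mF(Y)+F(mc)-m-(3m+2)\delta.
\]
These two estimates, Step 2 and $F(mc)\ge0$ give \eqref{eq:scales}, with $C$ depending only on $m$ and $\delta$.

\emph{Step 4: summing over scales.}
Let $Y\ll\infty$, and put $\varphi_j=m^{-j}F(m^jY)$ for $j\ge0$. Applying \eqref{eq:scales} to $m^jY$ gives
\[
(\varphi_{j+\ell}-\varphi_j)_+\le m^2(\varphi_{j+1}-\varphi_j)+Cm^{1-j}.
\]
The sequence $(\varphi_j)$ is bounded by \eqref{eq:Fbound}, and this inequality shows that its downward jumps are summable. So it has a limit $\varphi$. Summing the inequality over $j\ge0$, we get
\[
\sum_{i<\ell}(\varphi-\varphi_i)\le m^2(\varphi-\varphi_0)+2Cm.
\]
Since $\ell=m^2+1$, and $\varphi_i\le m^{-i}F(LY)$ for $i<\ell$, it follows that
\begin{equation}\label{eq:limit}
\varphi\le2F(LY)+2Cm.
\end{equation}

Now fix an integer $n>2\delta+2Cm$, and let $\wh y\ge1$. Then $2\wh{w^+}\le\wh y$. Interpolating between $w$ and $w^+$ and using (P6), we find $k$ and $y'\ll y$ with $(k+1)w\le ky'$. By (P5), $X(N)\le Nw\le Ny'$ for all large integers $N$. So $\varphi\ge n$ when $Y=ny'$, and \eqref{eq:limit} gives $F(Lny')>\delta$. Therefore
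\[
e_0\le Lny+w.
\]
Let $K$ be minimal with $e_0\le Ky$. By \eqref{eq:w}, $w\le m\lceil K/(L+1)\rceil y$. As $L+1\ge2m$, minimality gives $K\le Ln+m+K/2$. So $R=2(Ln+m)$ works.
\end{proof}

Combining the proposition with \eqref{eq:Lm}, we obtain:
\begin{equation}\label{eq:rank}
\text{for every $t>0$ there is $w\ne0$ such that $w\le my$ whenever $\wh y\ge t$.}
\end{equation}

\subsection{General position}
It remains to fit $m$ copies of a class of controlled rank inside $y$. The next two lemmas allow us to assemble this class from finitely many pieces.

\begin{lemma}\label{lem:position}
If $z'\ll z\le y$, $u'\ll u$ and $mu\le y$, then there is $c\le u$ with $z'+mc\le y$ and $u'\ll c+mz$.
\end{lemma}

\begin{proof}
Let $y=[a]$. Choose $a_0\in\her(a)_+$ and $\eps>0$ with $z'\le[(a_0-\eps)_+]$ and $[a_0]\le z$. Apply Lemma~\ref{lem:kernel} with $p=f_\eps(a_0)$ to obtain $c\le u$ and $h$. Since $[p^{1/2}ap^{1/2}]\le[p]\le z$, we have $u'\ll c+mz$. By \eqref{eq:compress}, $h$ is Cuntz below $(1-p)^{1/2}a(1-p)^{1/2}$. This element lies in $\her(a)$ and is orthogonal to $(a_0-\eps)_+$, so $z'+mc\le y$.
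\end{proof}

The following is the only place in this section where exactness is used.

\begin{lemma}\label{lem:slice}
Let $c'\ll c\ll\infty$ and $n\ge2m$. There are $q'\ll q\le c$ with $n\wh q\le m\wh c$ and $\wh{c'}\le2mn\,\wh{q'}$.
\end{lemma}

\begin{proof}
We may assume that $c'\ne0$. Identify $\Delta$ with a set of traces. By \eqref{eq:rank} there is a non-zero $w=[b_0]$ such that $4n\wh w\le\wh{c'}$, and such that $w\le md$ whenever $\wh d\ge\wh c/2$.

We follow \cite[Lemmas 2.1 and 2.2]{Thiel}. Functional calculus gives a positive contraction $a$ in the Pedersen ideal of $B$ with $\wh{c'}(\tau)\le\tau(a)\le\wh c(\tau)$ for $\tau\in\Delta$. By simplicity, $a$ is a finite sum $\sum_ir_i^*b_0r_i$. The element $b=\frac1n\sum_ib_0^{1/2}r_ir_i^*b_0^{1/2}$ satisfies $[b]\le w$ and $\tau(b)=\tau(a)/n$. Put $Z=\sum_{j\ge1}[(b-j)_+]$ and $Z'=\sum_{j\ge2}[(b-j)_+]$. Integrating against the spectral measure of $b$ gives
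\[
\wh Z(\tau)\le\tau(b)\le\wh{Z'}(\tau)+2\wh w(\tau),\qquad\tau\in\Delta.
\]
Hence $n\wh Z\le\wh c$ and $\wh{c'}\le2n\wh{Z'}$. If $c\le d+mZ$, then $\wh d\ge\wh c/2$, so $w\le md$. Lemma~\ref{lem:extract} therefore gives $q\le c$ with $q\le mZ$ and $Z'\ll mq$. Choose $q'\ll q$ with $Z'\le mq'$.
\end{proof}

\begin{proposition}\label{prop:divide}
For every $t>0$ there is $t'>0$ such that, whenever $\wh y\ge t$, there is a class $v$ with $mv\le y$ and $\wh v\ge t'$.
\end{proposition}

\begin{proof}
By \eqref{eq:rank} there are non-zero $x''\ll x'\ll x$ such that $m^2\wh x\le\min\{1,t/2\}$, and such that $x\le md$ whenever $\wh d\ge t/2$. Put $\sigma=\inf\wh{x''}>0$ and $J=m^m$, and fix an integer $n\ge\max\{2m,2J^2m^3/\sigma\}$. We show that $t'=\sigma/(4mn)$ works.

Let $\wh y\ge t$. Lemma~\ref{lem:extract}, applied to $m$ copies of $x'\ll x$, gives $y_1+\dots+y_m\le y$ with $x'\le my_j$ for each $j$. Apply (P3) to $x''\ll x'\le my_1$. Then apply it to each of the $m$ resulting pieces and $my_2$, and so on. This produces $u_i'\ll u_i$, for $i=1,\dots,J$, with
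\[
x''\le\sum_{i=1}^Ju_i',\qquad u_i\le x',y_1,\dots,y_m.
\]
In particular $mu_i\le y$ and $\wh{u_i}\le1$.

Starting from $v_0=0$, we construct $v_i$ and $q_i'$ for $i=1,\dots,J$ such that
\[
mv_i\le y,\qquad\wh{v_i}\le\frac{im}n,\qquad\sum_{j\le i}q_j'\ll v_i,\qquad\wh{u_i'}\le2mn\,\wh{q_i'}+\frac{Jm^3}n.
\]
Given $v_{i-1}$, choose $v'$ with $\sum_{j<i}q_j'\ll v'\ll v_{i-1}$. By Lemma~\ref{lem:position}, there are $c'\ll c\le u_i$ with
\[
mv'+mc\le y,\qquad u_i'\le c'+m^2v_{i-1}.
\]
Lemma~\ref{lem:slice} gives $q_i'\ll q_i\le c$ with $\wh{q_i}\le m/n$ and $\wh{c'}\le2mn\,\wh{q_i'}$. Then $v_i=v'+q_i$ has the four required properties.

Summing the last of these over $i$ gives $\sigma\le2mn\,\wh{v_J}+\sigma/2$. So $v=v_J$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $e\ne0$, and choose $t>0$ with $2t\le\wh e$. Take $t'$ from Proposition~\ref{prop:divide}, and let $w\ne0$ be given by \eqref{eq:rank} for $t'$. If $e\le2y$, then $\wh y\ge t$, so there is $v$ with $mv\le y$ and $\wh v\ge t'$. Hence $w\le mv\le y$.
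\end{proof}

\section{The structure theorems for separable nuclear $C^*$-algebras}\label{sec:structure}

We use that $\Z$-stable $C^*$-algebras are pure, and that pure $C^*$-algebras have almost unperforated Cuntz semigroup and the global Glimm property (\cite{Ror04}; see \cite[Proposition 5.2]{APTV}).

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $A$ is $\Z$-stable, then (iv) holds with $m=1$ and $n=3$. Given (iv) and $e\ne0$, any non-zero $w$ with $nw\le e$ is a lower bound as in (iii). The implication (iii)$\Rightarrow$(ii) is Theorem~\ref{thm:mult}. Finally, (ii) gives almost unperforation by Theorem~\ref{thm:au}, and hence (i) by \cite[Theorem A]{EHSSTW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Suppose that $A$ is $\Z$-stable. Let $a\in A_\omega$ be positive and full, with a positive lift $(a_n)$. There are $M$ and $\eps>0$ such that $[1_A]\le M[(a_n-\eps)_+]$ for $\omega$-almost all $n$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:iterate}, some non-zero $c\in A_+$ satisfies $c\precsim(a_n-\eps)_+$ for all these $n$. So there are $r_n\in A$ with $\|r_n^*a_nr_n-c\|<1/n$ and $\|r_n\|^2\le(\|c\|+1)/\eps$. Thus $c\precsim a$.

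Now suppose that $A$ is not $\Z$-stable. Then Theorem~\ref{thm:A}(ii) fails for some $e\ne0$, and by shrinking $e$ we may assume that $2e\le[1_A]$. Fix a non-zero $e'\ll e$ and $M$ with $[1_A]\le Me'$. By separability and simplicity, there is a decreasing sequence of non-zero classes $x_n$ such that every non-zero class dominates some $x_n$. Choose $y_n$ with $e\le2y_n$ and $x_n\not\le y_n$.

By (P4) there is $u_n\le y_n$ with $u_n\le[1_A]\le2Mu_n$. As $[1_A]\ll[1_A]$, (P1) gives $b_n\in A_+$ and $\eps_n>0$ with $[b_n]\le y_n$ and $[1_A]\le2M[(b_n-\eps_n)_+]$. Put $a_n=f_{\eps_n}(b_n)$. Then $1_A=\sum_{i=1}^{2M}s_{n,i}^*a_ns_{n,i}$ for some contractions $s_{n,i}\in(b_n-\eps_n)_+^{1/2}A$. Hence $a=(a_n)$ is full in $A_\omega$. If a non-zero $c\in A_+$ satisfied $c\precsim a$, then the non-zero class $[(c-\|c\|/2)_+]$ would lie below $y_n$ for infinitely many $n$. This contradicts the choice of the $y_n$.
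\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first statement is Theorem~\ref{thm:au}. It shows that $\Z$-stable algebras have $(L_1)$, and they have the global Glimm property as recalled above.

Conversely, let $A$ be separable and nuclear with both properties. By Theorem~\ref{thm:au}, $\Cu(A)$ is almost unperforated. An exact $C^*$-algebra with almost unperforated Cuntz semigroup and the global Glimm property is pure (\cite[Theorem E]{Thiel}). So $\Cu(A)$ is a semimodule over $\Cu(\Z)$ by \cite[Section 7.3]{APT}. For each $N\ge1$ there is $z\in\Cu(\Z)$ with $Nz\le[1_\Z]\le(N+1)z$. Multiplying by $z$ shows that every $x\in\Cu(A)$ admits $u$ with $Nu\le x\le(N+1)u$. By the absorption theorem of \cite{OAI}, a separable nuclear $C^*$-algebra is $\Z$-stable if its Cuntz semigroup has this divisibility property and is almost unperforated.
\end{proof}

\end{document}
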